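\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algorithm}[thm]{Algorithm}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
  {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\oomega}{\boldsymbol{\omega}}
\DeclareMathOperator{\Spec}{Spec}
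\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Logarithmic poles and integral differential forms\\ on superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunzweiler and Wewers compute the lattice of integral differential forms on a superelliptic curve $y^n=f(x)$ over a local field by means of a model which need not be regular. Their method rests on a theorem stating that this model has only rational singularities. We give an elementary proof of the theorem, which amounts to evaluating one Jacobian determinant and estimating another. It needs no description of the singular points, no cohomology and no duality. The same calculation splits the lattice into $n-1$ lattices of polynomials in $x$.

\vspace{2ex}\noindent
2020 {\em Mathematics Subject Classification}. Primary 11G20. Secondary: 14B05, 14G20.
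\end{abstract}

\section{Introduction}

\subsection{Canonical sheaves and rational singularities} \label{subsec:setting}

Let $K$ be a local field, $\oo_K$ its valuation ring and $S:=\Spec\oo_K$. We consider a smooth projective curve $Y_K$ over $K$, with function field $F_Y$. A {\em model} of $Y_K$ is a normal, proper and flat $S$-scheme $Y$ whose generic fiber is $Y_K$.

The {\em canonical sheaf} $\oomega_{Y/S}$ is a sheaf of rational differential forms. It extends $\Omega_{Y_K/K}$ and is invertible on the regular locus of $Y$. A nonzero rational form $\omega$ therefore has an order $\ord_E(\omega)\in\ZZ$ along each prime divisor $E\subset Y$. (All our orders are normalized so that a uniformizer has order $1$.) The sheaf is divisorial: $\omega$ is a section over an open set if and only if $\ord_E(\omega)\geq0$ for all $E$ meeting that set.

A {\em desingularization} of $Y$ is a morphism of models $\rho:Y'\to Y$ with $Y'$ regular. Each prime divisor of $Y'$ is either contracted to a closed point, or has the same local ring as a prime divisor of $Y$, and every prime divisor of $Y$ arises in this way. Hence $\rho_*\oomega_{Y'/S}\subset\oomega_{Y/S}$, with equality away from finitely many closed points. We use the terminology of \cite[\S 1.1]{KW}.

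\begin{defn} \label{def:rational}
A point $\zeta\in Y$ is a {\em rational singularity} if
\[
   (\rho_*\oomega_{Y'/S})_\zeta=(\oomega_{Y/S})_\zeta
\]
for all desingularizations $\rho:Y'\to Y$. If this holds at every point of $Y$, then
\[
   M:=H^0(Y,\oomega_{Y/S})\subset M_K:=H^0(Y_K,\Omega_{Y_K/K})
\]
is called the lattice of {\em integral differential forms}.
\end{defn}

The lattice $M$ is independent of $Y$, because any two models have a common desingularization (\cite{Lipman78}). It enters the Birch and Swinnerton-Dyer formula for the Jacobian of $Y_K$, and it is traditionally computed on a regular model. The idea of \cite{KW} is to work instead with a singular model which is easier to construct.

\subsection{Superelliptic curves} \label{subsec:superelliptic}

From now on $Y_K$ is superelliptic. This means that $F_Y$ is an extension of $F_X:=K(x)$ of degree $n\geq2$, given by
\[
   y^n=f(x),\qquad f=c\prod_i f_i^{m_i},
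\]
with $c\in K^\times$, distinct monic irreducible polynomials $f_i\in K[x]$ and $1\leq m_i<n$. Let $D_K$ be the branch locus of $Y_K\to\PP^1_K$. Given a model $X$ of $\PP^1_K$, let $D\subset X$ be the reduced divisor formed by the special fiber and the closure of $D_K$, and let
\[
   \phi:Y\to X
\]
be the normalization of $X$ in $F_Y$. Functions and forms on $X$ are identified with their pullbacks. Our aim is a new proof of the following result, \cite[Theorem 1.5]{KW}.

\begin{thm}[Kunzweiler--Wewers] \label{thm:main}
Suppose that
\begin{enumerate}[(a)]
\item $n\in\oo_K^\times$,
\item $X$ is regular, and
\item $D$ has normal crossings (\'etale locally; they need not be strict).
\end{enumerate}
Then $V:=\phi^{-1}(X\setminus D^{\rm sing})$ is regular, and every point of $Y$ is a rational singularity.
\end{thm}

The proofs known to us begin by determining the singularities of $Y$. In \cite{KW}, Abhyankar's theorem on tame covers (\cite{GM}) identifies them as tame quotient singularities. Their rationality is then obtained by transferring the proof of Boutot's theorem (\cite{Boutot}) from characteristic zero to the arithmetic setting. One can shorten this last step. The trace splits the quotient map, which reduces the vanishing of $R^1\rho_*\OO_{Y'}$ to Lipman's vanishing theorem for modifications of a regular surface (\cite[Proposition 1.2]{Lipman69}), and duality then gives the condition in Definition \ref{def:rational}. Alternatively, one can appeal to Kato's theory of toric singularities (\cite{Kato}) or resolve the quotient singularities by the Hirzebruch--Jung method; see \cite{OSS} for a recent treatment of the latter. In characteristic zero the corresponding statement goes back to Viehweg (\cite{Viehweg}, see also \cite[\S 3]{EV}).

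\subsection{Logarithmic poles} \label{subsec:proof}

We verify Definition \ref{def:rational} directly, by counting poles. Assumptions (a)--(c) are in force for the rest of the article. Two facts are needed, and each of them comes from a single determinant. The first says that a form with simple poles along $D$ acquires at most simple poles on a desingularization.

\begin{prop} \label{prop:A}
Let $\xi\in X$ be a closed point, $\delta$ a local equation of $D$ at $\xi$, and $\theta$ a generator of $\oomega_{X/S}$ at $\xi$. If $Y'\to Y$ is a desingularization and $\Gamma\subset Y'$ is a prime divisor with image $\xi$, then
\[
   \ord_\Gamma(\theta/\delta)\geq-1.
\]
\end{prop}

The second describes the cover away from the finite set $D^{\rm sing}$.

\begin{prop} \label{prop:B}
\begin{enumerate}[(i)]
\item The scheme $V$ is regular.
\item Let $E'\subset Y$ be a prime divisor, $E:=\phi(E')$, and $e$ the ramification index of $E'$ over $E$. For every nonzero rational form $\eta$ on $X$ we have
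\begin{equation} \label{eq:hurwitz}
   \ord_{E'}(\eta)+1=e\cdot\big(\ord_E(\eta)+1\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claim on $V$ is Proposition \ref{prop:B} (i). Let $\rho:Y'\to Y$ be a desingularization and $\zeta\in Y$ a closed point. Choose $\delta$ and $\theta$ as in Proposition \ref{prop:A}, for $\xi:=\phi(\zeta)$. Given a nonzero $\omega\in(\oomega_{Y/S})_\zeta$, write
\[
   \omega=h\cdot\theta/\delta,\qquad h\in F_Y.
\]
Let $E'\subset Y$ be a prime divisor through $\zeta$. If $\phi(E')\subset D$, then \eqref{eq:hurwitz} gives $\ord_{E'}(\theta/\delta)=-1$, so $\ord_{E'}(h)\geq1$. Otherwise $e=1$, and \eqref{eq:hurwitz} gives $\ord_{E'}(\theta/\delta)=0$, so $\ord_{E'}(h)\geq0$. Since $Y$ is normal, $h\in\OO_{Y,\zeta}$. The first case occurs for a component of the special fiber through $\zeta$. Therefore $h(\zeta)=0$.

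Now let $\Gamma\subset Y'$ be a prime divisor contracted to $\zeta$. Then $h$ vanishes along $\Gamma$, and Proposition \ref{prop:A} shows that
\[
   \ord_\Gamma(\omega)=\ord_\Gamma(h)+\ord_\Gamma(\theta/\delta)\geq 1-1=0.
\]
Any other prime divisor meeting $\rho^{-1}(\zeta)$ has the same local ring as a prime divisor of $Y$ through $\zeta$, so it is not a pole of $\omega$ either. As $\rho$ is proper, $\omega\in(\rho_*\oomega_{Y'/S})_\zeta$.
\end{proof}

\begin{rem} \label{rem:credit}
Comparing logarithmic forms under a cover is a standard technique in birational geometry. The closest precedents for the argument above are the logarithmic ramification formula (\cite[Chapter 11]{Iitaka}) and the comparison of discrepancies under finite maps (\cite[Proposition 5.20]{KM}, and \cite[\S 2.3]{Kollar} for tame covers). For birational extensions of regular rings, the inequality behind Proposition \ref{prop:A} is \cite[Lemma 1.2]{HS}, where it is proved by induction over blowups. Proposition \ref{prop:B} is classical, and so is the normalization used to prove it (compare \cite[\S 3]{EV}). What this article adds is the resulting short route to Theorem \ref{thm:main}, and a proof of the inequality which treats the cover and the desingularization together, without any blowup. None of the results cited in this remark is assumed.
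\end{rem}

\begin{rem}
The rationality argument uses the equation $y^n=f(x)$ only through \eqref{eq:hurwitz}. For any tamely ramified extension of discrete valuation rings, this formula is Dedekind's theorem that the different has exponent $e-1$ (\cite[III, \S\S 6--7]{Serre}). The same proof therefore shows that the normalization of $X$ in any finite separable extension which is tame along $D$ and unramified elsewhere has only rational singularities. Compare \cite[Remark 1.6]{KW}.
\end{rem}

Proposition \ref{prop:A} is proved in \S \ref{sec:jacobian} and Proposition \ref{prop:B} in \S \ref{sec:kummer}; this completes the proof of the theorem. In \S \ref{sec:lattice} we deduce the correctness of the main algorithm of \cite{KW} and give a description of $M$ which involves only the projective line. We apply this description in \S \ref{sec:examples} to the examples of \cite{KW}.

\section{A Jacobian estimate} \label{sec:jacobian}

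In this section we recall how the canonical sheaf is computed from equations, and we prove Proposition \ref{prop:A}. The idea is to choose equations from which the required divisibility of the Jacobian determinant can be read off.

\subsection{Jacobian determinants} \label{subsec:jacobian}

Let $A\subset R$ be regular local rings. We assume that $R$ dominates $A$, that $R$ is essentially of finite type over $A$, and that $\Frac R/\Frac A$ is finite and separable. Write
\[
   R=P/I,\qquad P=A[T_1,\ldots,T_r]_\q,
\]
and let $\q$ also denote the maximal ideal of $P$. The prime $I$ has height $r$, because it comes from a maximal ideal of $(\Frac A)[T_1,\ldots,T_r]$. Since $P$ and $R$ are regular, $I$ is generated by $r$ members of a regular system of parameters of $P$ (\cite[Corollary 4.2.15]{Liu}). In particular, $I/\q I$ has dimension $r$. For any generators $g_1,\ldots,g_r$ of $I$ we set
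\[
   J_{R/A}:=\det\big(\partial g_i/\partial T_j\big)\in R.
\]
The matrix presents $\Omega_{R/A}$, so $J_{R/A}$ generates the zeroth Fitting ideal of this module. Hence it is nonzero, and up to a unit it is independent of all choices.

Suppose that $R$ is the local ring at a regular point of a model of $Y_K$ mapping to $X$, and that $A$ is the local ring at its image. The usual description of the canonical sheaf of a local complete intersection, together with adjunction (\cite[Corollary 6.4.14 and Theorem 6.4.9]{Liu}), says:
\begin{equation} \label{eq:canonical}
   \text{if $\theta$ generates the canonical sheaf over $A$, then $\theta/J_{R/A}$ generates it over $R$.}
\end{equation}
Apart from \S \ref{subsec:setting}, this is all we use about canonical sheaves.

\subsection{The estimate}

\begin{lem} \label{lem:jacobian}
Let $A\subset R$ be as at the beginning of \S \ref{subsec:jacobian}, and let $t_1,\ldots,t_m$ be part of a regular system of parameters of $A$. If $R$ is a discrete valuation ring with uniformizer $u$, then
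\[
   t_1\cdots t_m \ \text{ divides }\ u\cdot J_{R/A}.
\]
\end{lem}

\begin{proof}
Write $t_i=u^{a_i}z_i$ with $a_i\geq1$ and $z_i\in R^\times$. By adding variables, we can choose a presentation $R=P/I$ with $r>m$ in which $T_i\mapsto z_i$ for $i\leq m$ and $T_r\mapsto u$. Then
\[
   g_i:=T_r^{a_i}T_i-t_i\in I,\qquad i=1,\ldots,m.
\]
The elements $t_1,\ldots,t_m,T_r$ form a regular sequence in $\q$ with regular quotient, so they are linearly independent in $\q/\q^2$. Since $g_i\equiv-t_i \pmod{T_r}$, the $g_i$ are linearly independent in $\q/\q^2$, and a fortiori in $I/\q I$. By Nakayama's lemma they extend to generators $g_1,\ldots,g_r$ of $I$.

Multiply the last column of the Jacobian matrix by $u$. For $i\leq m$, the $i$th row now has the entry $u^{a_i}$ in column $i$, the entry $a_iu^{a_i}z_i$ in column $r$, and zeroes elsewhere. So this row is divisible by $t_i$. The determinant, which is $u\cdot J_{R/A}$, is therefore divisible by $t_1\cdots t_m$.
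\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Put $A:=\OO_{X,\xi}$ and $R:=\OO_{Y',\Gamma}$, and let $u$ be a uniformizer of $R$. By \eqref{eq:canonical} we have to show that $\delta$ divides $u\cdot J_{R/A}$. By (c), there is a local ring $A'$ of an \'etale neighborhood of $\xi$ in which $\delta$ is a unit times $t_1$ or $t_1t_2$, for a regular system of parameters $t_1,t_2$. Let $R'$ be a localization of $R\otimes_AA'$ at a prime lying over both maximal ideals. It is a discrete valuation ring with uniformizer $u$. As $\Omega_{R'/A'}=\Omega_{R/A}\otimes_RR'$, we may take $J_{R'/A'}=J_{R/A}$. The claim now follows from Lemma \ref{lem:jacobian}, applied to $A'\subset R'$.
\end{proof}

\section{Kummer covers along a regular divisor} \label{sec:kummer}

Away from the crossing points of $D$, the normalization can be written down with two equations. This gives both parts of Proposition \ref{prop:B}.

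\begin{lem} \label{lem:kummer}
Let $A$ be a local ring of $X$, let $t$ be a member of a regular system of parameters of $A$, and let $\theta$ generate $\oomega_{X/S}$ over $A$. Assume that $n\mid\ord_\p(f)$ for all primes $\p\neq(t)$ of height one in $A$. Then the integral closure $B$ of $A$ in $F_Y$ is regular. Moreover, there is an element $\tau\in B$ such that $B/\tau B$ is regular, a power of $\tau$ is a unit multiple of $t$, and $\tau\theta/t$ generates $\oomega_{Y/S}$ over $B$.
\end{lem}

\begin{proof}
The ring $A$ is factorial. After dividing $y$ by an element of $F_X^\times$ we may thus assume that $y^n=\epsilon t^a$, with $\epsilon\in A^\times$. Put $d:=\gcd(n,a)$, write $n=de$ and $a=db$, and choose integers $\alpha\geq0$ and $\beta$ with $\alpha b+\beta e=1$. The elements
\begin{equation} \label{eq:ztau}
   z:=y^e/t^b,\qquad \tau:=y^\alpha t^\beta
\end{equation}
satisfy
\[
   z^d=\epsilon,\qquad \tau^e=z^\alpha t,\qquad y=\tau^bz^\beta.
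\]
Consider the $A$-algebras
\[
   C:=A[Z]/(Z^d-\epsilon),\qquad B':=C[T]/(T^e-Z^\alpha t).
\]
Then $C$ is \'etale over $A$, and $B'$ is free of rank $n$. The map $B'\otimes_AF_X\to F_Y$ given by $Z\mapsto z$, $T\mapsto\tau$ has $y$ in its image, so it is bijective by a dimension count. Hence $B'=A[z,\tau]\subset F_Y$.

Every maximal ideal of $B'$ contains $t$, and therefore $\tau$. The quotient $B'/\tau B'=C/tC$ is \'etale over $A/tA$ and thus regular. It follows that $B'$ is regular, and so $B'=B$. Finally, the Jacobian matrix of the two equations is triangular with determinant $nz^{d-1}\tau^{e-1}$, a unit multiple of $t/\tau$. Now apply \eqref{eq:canonical}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
(i) Since $Y$ is normal, only the points above a closed point $\xi\in X\setminus D^{\rm sing}$ need to be considered. A local equation $t$ of $D$ at $\xi$ is part of a regular system of parameters. Every prime divisor $E\not\subset D$ is unramified in $F_Y$, so $y^n=f$ forces $n\mid\ord_E(f)$. Hence Lemma \ref{lem:kummer} applies to $\OO_{X,\xi}$.

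(ii) Apply the lemma to the discrete valuation ring $\OO_{X,E}$ and a uniformizer $t$; here the hypothesis on $f$ is empty. Then $\tau$ is a uniformizer along $E'$, so $\ord_{E'}(\theta/t)=-1$. If we write $\eta=g\cdot\theta/t$ with $g\in F_X$, both sides of \eqref{eq:hurwitz} are equal to $e\cdot\ord_E(g)$.
\end{proof}

\section{Computing the lattice} \label{sec:lattice}

We now turn to the application for which Theorem \ref{thm:main} was designed. We first recover the description of $M$ used in \cite{KW}, and then rewrite it in terms of polynomials.

\subsection{Valuations on $F_Y$}

Let $W$ be the set of all extensions to $F_Y$ of the valuations given by the vertical components of $X$. Since $Y$ is the normalization of $X$, the elements $w\in W$ correspond to the vertical components of $Y$. We write $w(\eta)$ for the order of a form $\eta$ along such a component, in the normalization of $w$.

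\begin{cor} \label{cor:KW}
For any nonzero rational form $\eta$ on $Y_K$,
\[
   \eta^{-1}M=\bigcap_{w\in W}\{g\in\eta^{-1}M_K\mid w(g)\geq-w(\eta)\}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $M$ consists of the forms without a pole along any prime divisor of $Y$. The horizontal divisors cut out $M_K$, and the vertical ones give the displayed conditions.
\end{proof}

The output of \cite[Algorithm 4.12]{KW} is by construction a basis of the right hand side. So the corollary proves the correctness of that algorithm, which is \cite[Theorem 4.14]{KW}.

\subsection{Lattices of polynomials}

The following formula is the arithmetic analog of the decomposition of a cyclic cover in \cite[\S 3]{EV}.

\begin{thm} \label{thm:lattice}
We have
\[
   M=\bigoplus_{j=1}^{n-1}M_j\cdot\frac{dx}{y^j},
\]
where $M_j$ is the set of polynomials $g\in K[x]$ such that
\begin{enumerate}[(i)]
\item $\prod_if_i^{\lfloor jm_i/n\rfloor}$ divides $g$, and $\deg g\leq\lceil j\deg(f)/n\rceil-2$;
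\item for every vertical component $E$ of $X$,
\[
   \ord_E(g)\geq c_E(j/n):=\Big\lfloor\frac jn\ord_E(f)\Big\rfloor-\ord_E(dx).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The decomposition $F_Y=\bigoplus_{j=0}^{n-1}F_X\,y^{-j}$ is a $\ZZ/n\ZZ$-grading, and it induces a grading on rational forms. Let $E\subset X$ be any prime divisor and $A:=\OO_{X,E}$. By the proof of Lemma \ref{lem:kummer}, the forms without poles above $E$ make up the module $A[z,\tau]\cdot\tau\theta/t$. This module is graded, since the elements \eqref{eq:ztau} are homogeneous. So a form lies in $M$ if and only if its homogeneous components $g\,dx/y^j$, with $g\in F_X$, do.

For $E'$ above $E$ and $g\neq0$, formula \eqref{eq:hurwitz} gives
\[
   \ord_{E'}(g\,dx/y^j)+1=e\cdot\Big(\ord_E(g\,dx)+1-\frac jn\ord_E(f)\Big).
\]
The left side is a positive integer if and only if $\ord_E(g\,dx)\geq\lfloor\frac jn\ord_E(f)\rfloor$. For vertical $E$ this is (ii). Since $dx$ has divisor $-2\cdot\infty$ on $\PP^1_K$, the conditions for horizontal $E$ say that $g$ is a polynomial satisfying (i). For $j=0$ there is no such $g\neq0$.
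\end{proof}

\begin{algorithm} \label{alg}
Given $f$ and $n\in\oo_K^\times$, a basis of $M$ is obtained as follows.
\begin{enumerate}[(1)]
\item Start from $\PP^1_{\oo_K}$, with special fiber $E_0$. Here $\ord_{E_0}$ is the Gauss valuation and $\ord_{E_0}(dx)=0$. Blow up closed points until $D$ has normal crossings.
\item When a point $\xi$ is blown up, record for the new curve $E$ the valuation $\ord_E$, which is the $\m_\xi$-adic order, and the integer
\[
   \ord_E(dx)=1+\mult_\xi\big(\dv(dx)\big).
\]
\item For $j=1,\ldots,n-1$, find a basis of $M_j$ and multiply it by $dx/y^j$.
\end{enumerate}
\end{algorithm}

\begin{rem}
Step (1) is embedded resolution of curves on a regular surface (\cite[Theorem 9.2.26]{Liu}). The formula in Step (2) follows from \eqref{eq:canonical}, because the chart $A[T]/(t_1T-t_2)$ of a blowup has Jacobian $t_1$. In Step (3), condition (i) and the inequality for $E_0$ define a lattice $L$, with a basis provided by Gauss' lemma. Evaluating the other valuations on this basis yields an $N$ with $\pi^NL\subset M_j\subset L$, where $\pi$ is a uniformizer of $K$. What remains is a computation in the finite module $L/\pi^NL$. In particular, no valuation has to be extended to $F_Y$.
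\end{rem}

\section{Examples} \label{sec:examples}

We apply Algorithm \ref{alg} by hand to the curves of \cite[\S 5]{KW},
\[
   y^n=f=(x^2-5)^3-5^5\quad\text{over }\QQ_5,\qquad n=2,3.
\]

\begin{exa}
The first two steps are the same for both curves. Blow up the point $(5,x)$ of $E_0$ to obtain $E_1$, and then $E_0\cap E_1$ to obtain $E_2$. The closure of $D_K$ meets the special fiber in one point of $E_2$, with local parameters $x$ and $s:=(x^2-5)/5$. At this point $f$ is a unit times
\[
   x^6\big((1+s)^2s^3-x^4\big).
\]
Four more blowups give a normal crossing divisor. On the new components $E_3,\ldots,E_6$, the pair $(x,s)$ has orders $(1,1)$, $(1,2)$, $(2,3)$ and $(3,4)$. Table \ref{table} lists the resulting data.
\end{exa}

\begin{table}[ht]
\centering
$\begin{array}{l|rrrrrrr}
\hline
E & E_0&E_1&E_2&E_3&E_4&E_5&E_6\\
\hline\hline
\ord_E(5)     &1&1&2&2&2&4&6\\
\ord_E(x)     &0&1&1&1&1&2&3\\
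\ord_E(x^2-5) &0&1&2&3&4&7&10\\
\ord_E(f)     &0&3&6&9&10&20&30\\
\ord_E(dx)    &0&1&2&3&4&8&12\\
\hline
c_E(1/2)      &0&0&1&1&1&2&3\\
c_E(1/3)      &0&0&0&0&-1&-2&-2\\
c_E(2/3)      &0&1&2&3&2&5&8\\
\hline
\end{array}$
\caption{Orders along the vertical components, and the bounds from Theorem \ref{thm:lattice}}
\label{table}
\end{table}

\begin{exa}
The condition at $E_0$ puts all coefficients in $\ZZ_5$, and
\[
   \ord_{E_3}(a+bx)=\min\{2v_5(a),\,2v_5(b)+1\}.
\]
For $n=2$ the degree bound is $1$. The condition at $E_3$ forces $5\mid a$, and both $5$ and $x$ satisfy all inequalities. So $M$ has the basis
\[
   \frac{5\,dx}{y},\quad\frac{x\,dx}{y}.
\]
For $n=3$ we get $M_1=\ZZ_5$, and $M_2$ consists of polynomials of degree at most $2$. As $x^2-5\in M_2$, it suffices to consider $a+bx$. The condition at $E_3$ forces $25\mid a$ and $5\mid b$, and both $25$ and $5x$ satisfy all inequalities. So $M$ has the basis
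\[
   \frac{dx}{y},\quad\frac{25\,dx}{y^2},\quad\frac{5x\,dx}{y^2},\quad\frac{(x^2-5)\,dx}{y^2}.
\]
Both results agree with \cite[Examples 5.2 and 5.3]{KW}.
\end{exa}

\end{document}
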